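\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\uA}{\underline A}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{Rigidity of the outlying eigenvalues of\\ inhomogeneous Erd\H{o}s-R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the eigenvalues that the centred adjacency matrix of an inhomogeneous Erd\H{o}s-R\'enyi graph has outside its bulk. Our only hypothesis is that the edge probabilities are at most $n^{-\kappa}$ for some $\kappa>0$. We show that the large eigenvalues at a fixed relative distance from the bulk match, in order, an explicit sequence built from weighted degrees, as well as an explicit deterministic sequence. The error for an eigenvalue $\lambda$ is $O(\lambda^{-1}\log\lambda)$, uniformly in $n$, in the mean degrees and in the index of the eigenvalue. For bounded mean degrees it is $O(\lambda^{-1})$, which is optimal. This strengthens a theorem of Benaych-Georges, Bordenave and Knowles and extends it through the critical regime, where it gives the threshold for outliers in stochastic block models. For homogeneous graphs it improves, away from the bulk, the rigidity bound of Alt, Ducatez and Knowles and removes its lower bound on the mean degree. The proof counts eigenvalues up to a factor polynomial in $\lambda$.
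\end{abstract}

\section{Introduction}

This paper locates the eigenvalues of a sparse inhomogeneous Erd\H{o}s-R\'enyi graph that lie outside the bulk of its spectrum. They are created by vertices with unusually many neighbours. They limit the concentration of the adjacency matrix $A$ around its mean, and therefore matter for methods such as spectral clustering. We write $n$ for the number of vertices, $d$ for the largest mean degree, $D_k^\downarrow$ for the $k$-th largest degree, and $\uA=A-\E A$.

After the work of Krivelevich and Sudakov \cite{KS} on the top eigenvalue, Benaych-Georges, Bordenave and Knowles \cite{BBK1} considered inhomogeneous graphs with $1\lesssim d\ll\log n$ whose largest edge probability is $p_{\max}=n^{-1+o(1)}$. They proved that, with high probability,
\begin{equation}\label{eq:BBK}
\max_{k\le n^{1-\eps}}\Bigl|\lambda_k(\pm\uA)-\sqrt{D_k^\downarrow}\Bigr|\le C\sqrt{np_{\max}}+\eps\sqrt{\frac{\log n}{\log((\log n)/d)}}\,.
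\end{equation}

Later progress mostly concerns the homogeneous graph. There, a vertex of degree $D>2d$ creates eigenvalues near $\pm D/\sqrt{D-d}$, as shown by Alt, Ducatez and Knowles \cite{ADK1} and, for the top eigenvalues, by Tikhomirov and Youssef \cite{TY}. The best error bound we know that covers all eigenvalues above $(2+\eps)\sqrt d$ is $O(\sqrt{(\log n)/d}\,\log d)$, valid for $\sqrt{\log n}\log\log n\lesssim d\lesssim\log n$ \cite[Theorem 1.7]{ADK2}. Finer expansions, which involve second neighbourhoods and give Poisson statistics, are known at the very top of the spectrum. They cover fewer than $\sqrt d$ eigenvalues in \cite{ADK3}, and $\exp((\log n)^{1/8})$ eigenvalues in the work of Hiesmayr and McKenzie \cite{HM}, which allows constant $d$. For the eigenvectors see also \cite{ADK4}. Beyond the homogeneous case, the critical bipartite graph is treated in \cite{DWWZ}, and Buc-d'Alch\'e and Knowles \cite{BdK} analyse graphs with heavy-tailed vertex weights on the scale $\sqrt{\log n/\log\log n}$. An extension of the critical theory to inhomogeneous graphs was anticipated in \cite{ADK1}, but we know of none for general edge probabilities.

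Our main result treats general edge probabilities and all $d$ at once. We attach to each vertex $x$ the solution $\Lambda_x$ of
\[
\lambda=\sum_{y\sim x}g_y(\lambda)\,,
\]
where $g$ is a deterministic vector of weights. Informally, for every $k$ such that $\lambda_k=\lambda_k(\uA)$ is large and separated from the bulk, we prove
\begin{equation}\label{eq:informal}
\lambda_k=\Lambda_k^\downarrow+O\Bigl(\frac{\log\lambda_k}{\lambda_k}\Bigr)=\gamma_k+O\Bigl(\frac{\log\lambda_k}{\lambda_k}\Bigr)\,,
\end{equation}
where $\gamma_k$ is deterministic. The logarithm can be dropped when $d\le\lambda_k^{2-c}$. This has the following consequences.
\begin{itemize}
\item[(a)] For bounded $d$ we get $\lambda_k^2=D_k^\downarrow+O(1)$ for all eigenvalues above a large constant. In these terms, \eqref{eq:BBK} gives at best an error $o(\log n/\log\log n)$.
\item[(b)] For the homogeneous graph with $d\asymp\log n$, the error $O(\log\log n)$ of \cite{ADK2} becomes $O(\log\log n/\sqrt{\log n})$ above $(2+\eps)\sqrt d$.
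\item[(c)] For stochastic block models with $d\asymp\log n$, we obtain the limit of $\|\uA\|/\sqrt{\log n}$ and the exact density at which outliers appear.
\end{itemize}
The result does not contain all the works above. Unlike \cite{ADK1,ADK2}, we keep a fixed relative distance from the bulk, and our failure probability is a power of $1/\lambda$ rather than of $1/n$. We say nothing about limit laws, eigenvectors, or the eigenvalues below $\sqrt d$ covered by \cite{BdK}.

For small $d$, some vertices of high degree have atypical neighbourhoods, such as the tuning forks of \cite{ADK2}, and the eigenvalue they create is not close to $\Lambda_x$. So \eqref{eq:informal} cannot be proved vertex by vertex. We use instead that the expected number of $\Lambda_x$ above $\lambda$ falls by a constant factor when $\lambda$ increases by $1/\lambda$. It is thus enough to count eigenvalues up to a factor $\lambda^{O(1)}$, and exceptional vertices need only be outnumbered.

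The count has three steps. First, a nonbacktracking estimate bounds $\uA$ away from the vertices of large weighted degree; this adapts the method of \cite{BBK2,ADK1}. Next, the IMS localization formula for Schr\"odinger operators \cite{CFKS} reduces the problem to small clusters around those vertices. Finally, we bound exponential moments of the Schur complement recursion on a random tree. Recursions of this type were used near vertices of high degree in \cite{HM,ADK4}, and a trade-off between the precision of an estimate and the number of vertices it must cover appears in \cite{ADK3}.

The rest of this section contains the precise statements. Section \ref{sec:proof} proves them, using a nonbacktracking estimate established in Section \ref{sec:NB}. Elementary lemmas and the classical inequalities that we use are in Appendix \ref{sec:aux}.

\paragraph{Notation.}
A symmetric matrix $M$ has eigenvalues $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$, and $N_M(E)$ is the number of those larger than $E$. Its principal submatrix on a set $V$ is $M_V$, and $\preceq$ is the order of quadratic forms. Inequalities between vectors and functions of vectors are entrywise. The superscript $\downarrow$ denotes decreasing rearrangement, and $B_j(x)$ is the ball of radius $j$ around $x$ in the graph.

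\subsection{Setting and definitions}

Let $P=(p_{xy})_{x,y\in[n]}$ be a nonzero symmetric matrix with nonnegative entries and zero diagonal. We assume throughout that, for some $\kappa\in(0,1)$,
\begin{equation}\label{eq:hyp}
p_{xy}\le n^{-\kappa}\qquad\text{for all }x,y\,.
\end{equation}
The graph $G$ contains each edge $\{x,y\}$ independently with probability $p_{xy}$. Its adjacency matrix is $A$, its degrees are $D_x$, and $\uA=A-P$. Put $d_x=\sum_yp_{xy}$ and $d=\max_xd_x$.

The role of the edge of the bulk is played by
\begin{equation}\label{eq:tau}
\tau=\inf_{h\in(0,\infty)^n}\max_x\Bigl(\frac1{h_x}+(Ph)_x\Bigr)\,.
\end{equation}
This is Lehner's formula \cite{Leh} for the norm of the free model with variance profile $P$, a fact that we do not use. By Lemma \ref{lem:g}, we have $\sqrt d\le\tau\le2\sqrt d$, and for $\lambda>\tau$ the quadratic vector equation (see \cite{AEK})
\begin{equation}\label{eq:QVE}
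1/g+Pg=\lambda
\end{equation}
has a smallest positive solution $g(\lambda)$, which is nonincreasing in $\lambda$.

\begin{definition}
For $\lambda>\tau$, the \emph{weighted degree} of $x$ is $(Ag(\lambda))_x$. We set
\begin{equation}\label{eq:I}
I_x(\lambda)=\sup_{\theta\ge0}\Bigl(\theta\lambda-\sum_yp_{xy}\bigl(e^{\theta g_y(\lambda)}-1\bigr)\Bigr)\,,\qquad\mu(\lambda)=\sum_xe^{-I_x(\lambda)}\,.
\end{equation}
With the convention $\sup\emptyset=\tau$, we define
\[
\Lambda_x=\sup\{\lambda>\tau:(Ag(\lambda))_x\ge\lambda\}\,,\qquad\gamma_k=\sup\{\lambda>\tau:\mu(\lambda)\ge k\}\,.
\]
\end{definition}

Thus $\Lambda_x$ depends only on the set of neighbours of $x$, and $\gamma_k$ is deterministic. Our error term is
\[
\delta(\lambda)=\frac1\lambda\Bigl(1+\frac{\log\lambda}{L(\lambda)}\Bigr)\,,\qquad\text{where}\quad L(\lambda)=1+\log\frac{\lambda^2}d\,.
\]
Note that $L(\lambda)\ge1$ for $\lambda\ge\tau$.

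\subsection{Relation between the eigenvalues and the weighted degrees}

\begin{theorem}\label{th:main}
For $\kappa,\eps\in(0,1)$ and $\nu\ge1$ there is $C=C(\kappa,\eps,\nu)$ with the following property. Assume \eqref{eq:hyp} and let $s\ge\max\{(1+\eps)\tau,C\}$. With probability at least $1-s^{-\nu}$, for both signs and all $k\in[n]$,
\[
\bigl|\lambda_k(\pm\uA)\vee s-\gamma_k\vee s\bigr|+\bigl|\Lambda_k^\downarrow\vee s-\gamma_k\vee s\bigr|\le C\,\delta(\gamma_k\vee s)\,.
\]
\end{theorem}

Lemma \ref{lem:g} gives $D_x\le\Lambda_x^2\le D_x+4d$. Also $\lambda\delta(\lambda)\le C\log(2+d)$, because $2\log\lambda\le L(\lambda)+\log d$. Taking $\eps=1/2$, we obtain a statement about ordinary degrees.

\begin{corollary}\label{cor:deg}
There is $C=C(\kappa,\nu)$ such that for $s\ge\max\{3\sqrt d,C\}$, with probability at least $1-s^{-\nu}$,
\[
\max_{k\in[n]}\bigl|(\lambda_k(\pm\uA)\vee s)^2-D_k^\downarrow\vee s^2\bigr|\le4d+C\log(2+d)\,.
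\]
\end{corollary}

\begin{remark}
Corollary \ref{cor:deg} implies \eqref{eq:BBK} without the term $\sqrt{np_{\max}}$. Indeed, let $s$ be a quarter of the last term of \eqref{eq:BBK}, so that $s^2\gg1+d$. It remains to note that $\lambda_k(\pm\uA)\ge-s$ for $k\le n/2$ with probability $1-O(d/s^2)$, since $\E\operatorname{Tr}\uA^2\le nd$. Loops, which \cite{BBK1} allows, change eigenvalues and degrees by at most $1$.
\end{remark}

\begin{remark}[Equal mean degrees]\label{rem:hom}
Suppose that $d_x=d$ for all $x$. Evaluating \eqref{eq:tau} at a smallest entry of $h$ gives $\tau=2\sqrt d$. The vector $g$ is constant, and $t=\lambda/g$ satisfies $\lambda=t/\sqrt{t-d}$. Put $\phi(t)=t/\sqrt{t-d}$ for $t\ge2d$ and $\phi(t)=2\sqrt d$ otherwise. Then
\[
\Lambda_x=\phi(D_x)\,,\qquad\gamma_k=\phi(t_k)\,,\qquad\text{where }t_k\ge d\text{ solves }\ t\log(t/d)-t+d=\log(n/k)\,.
\]
\end{remark}

\begin{remark}[Optimality]
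For bounded $d$ the error $O(1/\lambda)$ cannot be improved. Take $d=3/2$ and $p_{xy}=p=d/(n-1)$, and fix a large integer $D$. With probability tending to one, two components of $G$ are stars with $D$ leaves. Then $A$ has an eigenvector for $\sqrt D$ orthogonal to the constants, so $\sqrt D+p$ is an eigenvalue of $\uA$. For large $D_x$, however, $\Lambda_x^2=D_x+d+d^2/(D_x-d)$ is close to $\mathbb Z+\frac12$. This eigenvalue is therefore at distance at least $c/\sqrt D$ from every $\Lambda_x$.
\end{remark}

\subsection{The non-centred adjacency matrix}

\begin{theorem}\label{th:A}
In the setting of Theorem \ref{th:main}, let $k^\pm\in[0,s]$ be integers such that $\pm P$ has at most $k^\pm$ eigenvalues larger than $\eps s/10$. With probability at least $1-s^{-\nu}$, for all $1\le k\le n-k^\pm$,
\[
\bigl|\lambda_{k+k^\pm}(\pm A)\vee s-\gamma_k\vee s\bigr|\le C\,\delta(\gamma_k\vee s)\,.
\]
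\end{theorem}

Since $\|P\|\le d$, one may take $k^\pm=0$ when $s\ge10d/\eps$. In a stochastic block model, $P$ is a matrix of bounded rank with its diagonal removed, and one may take for $k^\pm$ the numbers of positive and negative eigenvalues of that matrix.

\subsection{Applications to the norm and to stochastic block models}

\begin{corollary}\label{cor:norm}
Let $n\to\infty$ with $\kappa$ fixed, $d\le n^{o(1)}$ and $\gamma_1\to\infty$. Then $\lambda_1(\pm\uA)/\gamma_1\to1$ in probability.
\end{corollary}

Fix $\beta>0$ and a nonzero $q\times q$ matrix $\Theta$ with nonnegative entries. Suppose that $[n]$ is split into $q$ blocks with sizes of order $n$, and that each vertex of block $i$ has on average $\beta\Theta_{ij}\log n$ neighbours in block $j$. Define $\bar\tau$ and $\bar I_1,\dots,\bar I_q$ by \eqref{eq:tau}--\eqref{eq:I} with $\Theta$ in place of $P$, and let $\bar I=\min_i\bar I_i$.

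\begin{corollary}
In this model, under \eqref{eq:hyp}, we have in probability
\[
\frac{\lambda_1(\pm\uA)}{\sqrt{\beta\log n}}\longrightarrow\sup\bigl(\{\bar\tau\}\cup\{E>\bar\tau:\beta\bar I(E)<1\}\bigr)\,.
\]
The limit exceeds $\bar\tau$ if and only if $\beta\,\bar I(\bar\tau+)<1$.
\end{corollary}

For $q=1$ and $\Theta=1$ we find $\bar I(2+)=\log4-1$, which is the threshold of \cite{ADK1,TY}.

\begin{proof}
Let $t=\beta\log n$. The iteration in the proof of Lemma \ref{lem:g} shows that $g$ is constant on blocks. By scaling, $\tau=\sqrt t\,\bar\tau$ and $I_x(\sqrt tE)=t\bar I_i(E)$ for $x$ in block $i$. Hence $\mu(\sqrt tE)$ is of order $n^{1-\beta\bar I(E)}$. By \eqref{eq:Iincr} below, $\bar I$ is strictly increasing and unbounded. So $\gamma_1/\sqrt t$ converges to the stated limit, and Corollary \ref{cor:norm} applies.
\end{proof}

\section{Counting the eigenvalues and comparison with the weighted degrees}\label{sec:proof}

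In this section the constants $C,c>0$ depend only on $\kappa,\eps,\nu$. We always have $\lambda\ge(1+\eps)\tau$, so that $d\le\lambda^2$. From Proposition \ref{prop:count} on, $\lambda$ also exceeds a constant which is chosen after all the others. We abbreviate $g=g(\lambda)$, $I_x=I_x(\lambda)$, $\mu=\mu(\lambda)$, $L=L(\lambda)$, and set
\[
L_x=1+\log(\lambda^2/d_x)\ge L\ge1\,.
\]
If $d_x=0$ then $x$ is isolated and $I_x=L_x=\infty$.

\subsection{Reduction to a counting estimate: proof of Theorems \ref{th:main} and \ref{th:A}}

\begin{lemma}\label{lem:rate}
If $d_x>0$, the supremum in \eqref{eq:I} is attained at the solution $\theta_x$ of
\begin{equation}\label{eq:theta}
\sum_yp_{xy}g_ye^{\theta_xg_y}=\lambda\,.
\end{equation}
We have $c\lambda L_x\le\theta_x\le\lambda L_x$ and $c\lambda^2L_x\le I_x\le\lambda^2L_x$. Moreover,
\begin{equation}\label{eq:steep}
\mu(\lambda+t)\le e^{-ct\lambda L}\mu(\lambda)\qquad\text{for }t\ge0\,.
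\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:g} gives $1/\lambda\le g\le C/\lambda$ and $(Pg)_x=\lambda-1/g_x\le\tau$. The function in \eqref{eq:I} is thus concave and increasing at $0$, which gives \eqref{eq:theta}. It follows that
\[
\theta_x/\lambda\le\log\bigl(\lambda/(Pg)_x\bigr)\le C\theta_x/\lambda\,.
\]
The middle term is at most $L_x$ and at least $\max\{\log(1+\eps),L_x-C\}\ge cL_x$. This proves the bounds on $\theta_x$. Clearly $I_x\le\theta_x\lambda$. With $t_y=\theta_xg_y\ge c$ we also have
\[
I_x=\sum_yp_{xy}(t_ye^{t_y}-e^{t_y}+1)\ge c\sum_yp_{xy}t_ye^{t_y}=c\,\theta_x\lambda\,.
\]
Finally, since $g$ is nonincreasing, the choice $\theta=\theta_x$ gives
\begin{equation}\label{eq:Iincr}
I_x(\lambda+t)\ge I_x(\lambda)+\theta_xt\,,
\end{equation}
and \eqref{eq:steep} follows.
\end{proof}

Let $N$ stand for any of the counting functions
\[
N_{\pm\uA}\,,\qquad N_\Lambda(E)=\#\{x:\Lambda_x>E\}\,,\qquad(N_{\pm A}-k^\pm)_+\,.
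\]
In the last case we assume that $k^\pm\le\lambda$ and that $\pm P$ has at most $k^\pm$ eigenvalues above $\eps\lambda/10$.

\begin{proposition}\label{prop:count}
For $\lambda\ge\max\{(1+\eps)\tau,C\}$, the following hold with probability at least $1-\lambda^{-\nu}$.
\begin{itemize}
\item[(a)] $N(\lambda+C/\lambda)\le\lambda^{\nu+1}\mu(\lambda)$.
\item[(b)] If $\mu(\lambda)\ge\lambda^{\nu+4}$, then $N(\lambda-C\delta(\lambda))\ge\lambda^{-2}\mu(\lambda)$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:A}]
Apply Proposition \ref{prop:count} with exponent $\nu'=\nu+4$ at all points of the grid $\{\sqrt{s^2+j}:j=0,1,\dots\}$. The failure probabilities add up to at most $s^{-\nu}$. The grid spacing near $\lambda$ is at most $\delta(\lambda)$. For large $s$, the function $\delta$ is uniformly small on $[s,\infty)$, and it varies by a factor less than $2$ on intervals of length one, since $|(\log\delta)'|\le C/\lambda$. By \eqref{eq:steep}, $\mu$ is nonincreasing and there is a constant $a$ such that
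\[
\mu(\lambda+a\delta(\lambda))\le\lambda^{-\nu'-4}\mu(\lambda)\qquad\text{for }\lambda\ge s\,.
\]
Fix $k$, let $\gamma=\gamma_k\vee s$, and let $\xi$ be the $k$-th largest of the numbers counted by $N$.

Put $\lambda_0=\gamma+\delta(\gamma)$, so that $\mu(\lambda_0)<k$. If $\lambda$ is the first grid point after $\lambda_0+a\delta(\lambda_0)$, then (a) gives $N(\lambda+C/\lambda)<k$. Hence $\xi\vee s\le\gamma+C\delta(\gamma)$.

The lower bound on $\xi\vee s$ is trivial if $\gamma<s+2a\delta(\gamma)$. Otherwise $\gamma=\gamma_k$, and we let $\lambda$ be the last grid point not exceeding $\gamma-2a\delta(\gamma)$. Then $\lambda+a\delta(\lambda)<\gamma_k$, so $\mu(\lambda)\ge\lambda^{\nu'+4}k$. Now (b) gives $N(\lambda-C\delta(\lambda))\ge k$, and hence $\xi\ge\gamma-C\delta(\gamma)$.
\end{proof}

Sections \ref{sec:hubs}--\ref{sec:lower} prove Proposition \ref{prop:count}. If $\lambda>3n$ it is trivial, because $N(\lambda)=0$ and $\mu\le n$. So we assume $n\ge\lambda/3$; in particular $n$ is large. We call an event \emph{negligible} if its probability is $O(\lambda^{-\nu-1})$, which includes probability $O(n^{-\nu-1})$. We may discard a bounded number of negligible events.

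\subsection{Hubs and clusters}\label{sec:hubs}

Let $\eta=\eps/20$, so that $\tau\le(1-10\eta)\lambda$. Put
\[
h=g\bigl((1-4\eta)\lambda\bigr)\,,\qquad\tilde h=g\bigl((1-8\eta)\lambda\bigr)\,,\qquad H=\diag(h)\,,\qquad b=\frac1{2\eta\lambda}\,.
\]
Lemma \ref{lem:g} gives $1/\lambda\le g\le h\le\tilde h\le b$. By \eqref{eq:QVE}, the vector $f=\tilde h-h$ satisfies $f_x=h_x\tilde h_x(4\eta\lambda+(Pf)_x)$, whence $f\ge4\eta/\lambda+H^2Pf$. So $4\eta/\lambda\le f\le b$ and $H^2Pf\le(1-8\eta^2)f$. It follows that
\begin{equation}\label{eq:contr}
\|(H^2P)^j\mathbf1\|_\infty\le C(1-8\eta^2)^j\qquad\text{for }j\ge0\,.
\end{equation}

We call $x$ a \emph{hub} if $(\uA h)_x>\eta\lambda$, and denote the set of hubs by $\cU$. By \eqref{eq:QVE},
\begin{equation}\label{eq:nonhub}
1/h_x+(Ah)_x\le(1-3\eta)\lambda\quad\text{and hence}\quad D_x\le\lambda^2\qquad\text{for }x\notin\cU\,.
\end{equation}

\begin{lemma}\label{lem:bulk}
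Outside a negligible event, $\|\uA_{[n]\setminus\cU}\|\le(1-2\eta)\lambda$.
\end{lemma}

\begin{proof}
The entries of $W=H^{1/2}\uA H^{1/2}$ are bounded by $b$. Its variance matrix is entrywise at most $HPH=H^{-1}(H^2P)H$. By \eqref{eq:contr} we may apply Theorem \ref{th:NB}, with exponent $\nu+1$. It gives
\[
\pm\uA\preceq\diag\Bigl(\frac1{h_x}+\frac1{1-b}\sum_y(\uA_{xy})^2h_y\Bigr)\,.
\]
Since $(\uA_{xy})^2\le A_{xy}+p_{xy}^2$, the last sum is at most $(Ah)_x+n^{-\kappa}\lambda$. Now use \eqref{eq:nonhub}.
\end{proof}

By Bennett's inequality and Lemma \ref{lem:rate}, there is a constant $c_0\in(0,1)$ such that, for every $x$ and every set $F\subset[n]$,
\begin{equation}\label{eq:bennett}
\p\Bigl(\sum_{y\in F}\uA_{xy}h_y>\frac{\eta\lambda}2\Bigr)\le e^{-c_0\lambda^2L_x}\qquad\text{and}\qquad I_x\ge c_0\lambda^2L_x\,.
\end{equation}
We call $x$ \emph{relevant} if $c_0\lambda^2L_x\le(\nu+2)\log n$. The other vertices contribute less than $1$ to $\mu$, and outside a negligible event none of them is a hub.

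Suppose that no vertex is relevant. Then (b) is void and we may assume $\cU=\emptyset$. In that case $N(\lambda)=0$, by Lemma \ref{lem:bulk}, \eqref{eq:nonhub} and Weyl's inequality. From now on we can therefore assume that
\begin{equation}\label{eq:small}
d\le\lambda^2\le C\log n\,.
\end{equation}
We fix the parameters
\[
K=\lceil3/c_0\rceil\,,\qquad r=\lceil\lambda^{3/2}\rceil\,,\qquad R=K(2r+1)\,,\qquad Q=n^{\kappa/5}\,.
\]
We shall often use that $R\log\lambda$ is much smaller than $\lambda^2$. Since $\p(D_x\ge t)\le(ed/t)^t$, all degrees are at most $(\log n)^2$ outside a negligible event. As $R\le C(\log n)^{3/4}$, this implies
\begin{equation}\label{eq:balls}
|B_R(x)|\le Q\qquad\text{for all }x\,.
\end{equation}

Let $\cB=\bigcup_{x\in\cU}B_r(x)$, and let $\Pi$ be the coordinate projection onto $\cB$. The components of the graph induced on $\cB$ are called \emph{clusters}. Two hubs in the same cluster are linked by a chain of hubs of that cluster with consecutive distances at most $2r+1$.

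\begin{lemma}\label{lem:P}
Outside a negligible event, $\|P\Pi\|\le1/\lambda$.
\end{lemma}

\begin{proof}
If $y\in\cB$, a path of length at most $r$ joins $y$ to a hub $x$. It uses at most one edge at $x$, which contributes at most $b$ to $(\uA h)_x$. The other terms of $(\uA h)_x$ are independent of the path. Summing over paths and using \eqref{eq:bennett}, we get
\[
\p(y\in\cB)\le\lambda^{2r+1}e^{-c_0\lambda^2}\le\lambda^{-7}\,.
\]
Fix a vertex $z$ and let $m=\lceil\log n\rceil$. Let $Z$ be the sum of $p_{zy_1}\cdots p_{zy_m}$ over the $m$-tuples of vertices of $\cB$ at mutual distances larger than $2r+2$. The event $\{y\in\cB\}$ is increasing and is witnessed by edges inside $B_{r+1}(y)$. The BK inequality therefore gives $\E Z\le(d\lambda^{-7})^m\le\lambda^{-5m}$.

If \eqref{eq:balls} holds and $\sum_{y\in\cB}p_{zy}>\lambda^{-4}$, then choosing the $y_i$ one at a time gives
\[
Z\ge(\lambda^{-4}-mQn^{-\kappa})^m\ge(\lambda^{-4}/2)^m\,.
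\]
This has probability at most $(2/\lambda)^m\le n^{-\nu-2}$. So outside a negligible event all row sums of $P\Pi$ are at most $\lambda^{-4}$. Its column sums are at most $\lambda^2$, and Schur's test concludes the proof.
\end{proof}

Let $\Omega$ be the event that all hubs are relevant and that \eqref{eq:balls} and the conclusions of Lemmas \ref{lem:bulk} and \ref{lem:P} hold. Its complement is negligible. On $\Omega$,
\begin{equation}\label{eq:ABU}
\|A_{\cB\setminus\cU}\|\le(1-\eta)\lambda\,.
\end{equation}

\begin{lemma}\label{lem:IMS}
On $\Omega$, for every $E$, both $N_{\pm\uA}(E-1/\lambda)$ and $N_{\pm A}(E)$ are at least $N_{\pm A_\cB}(E)$. For $E\ge\lambda$, both $N_{\pm\uA}(E+4/\lambda)$ and $N_{\pm A}(E+4/\lambda)-k^\pm$ are at most $N_{\pm A_\cB}(E)$.
\end{lemma}

\begin{proof}
The first claim follows from interlacing and $\|P_\cB\|\le1/\lambda$. For the second, set
\[
\varphi_y=\frac\pi2\min\Bigl\{1,\frac{(\operatorname{dist}(y,\cU)-1)_+}r\Bigr\}\,,\qquad\chi_0=\diag(\sin\varphi)\,,\qquad\chi_1=\diag(\cos\varphi)\,.
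\]
Then $\chi_0$ vanishes on $\cU$, and $\chi_1$ and $1-\chi_0$ vanish off $\cB$. The matrix $A-\chi_0A\chi_0-\chi_1A\chi_1$ has entries $A_{yz}(1-\cos(\varphi_y-\varphi_z))$. Its rows indexed by hubs vanish. By \eqref{eq:nonhub} its other rows have sum at most $\pi^2\lambda^2/(8r^2)$, so its norm is at most $2/\lambda$. Also $P-\chi_0P\chi_0=(1-\chi_0)P+\chi_0P(1-\chi_0)$ has norm at most $2/\lambda$. Hence, for $M\in\{A,\uA\}$,
\[
\pm M\preceq\chi_0(\pm M)\chi_0+\chi_1(\pm A)\chi_1+4/\lambda\,.
\]
Consider the vectors $v$ such that $\chi_1v$ is orthogonal to the eigenvectors of $\pm A_\cB$ with eigenvalue above $E$. If $M=A$, require also that $\chi_0v$ be orthogonal to the eigenvectors of $\pm P$ with eigenvalue above $2\eta\lambda=\eps\lambda/10$. For such $v$, Lemma \ref{lem:bulk} gives
\[
\langle v,\pm Mv\rangle\le\lambda\|\chi_0v\|^2+E\|\chi_1v\|^2+4\|v\|^2/\lambda\le(E+4/\lambda)\|v\|^2\,.
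\]
The min-max principle concludes the proof.
\end{proof}

A hub $x$ is \emph{crowded} if its cluster contains at least $K$ hubs. It is \emph{unbalanced} if $L_z<L_x/K$ for some $z\in B_R(x)$. In either case we call it \emph{bad}. There may be many bad hubs, but they are few compared with $\mu$.

\begin{lemma}\label{lem:bad}
The expected number of bad hubs is at most $e^{-\lambda^2}\mu$.
\end{lemma}

\begin{proof}
Since $I_z\le\lambda^2L_z$ and $L_z\ge1$, we have
\begin{equation}\label{eq:three}
\sum_ze^{-3\lambda^2L_z}\le e^{-2\lambda^2}\mu\,.
\end{equation}
If $x$ is crowded, there are distinct hubs $x_1=x,x_2,\dots,x_K$, each after the first within distance $2r+1$ of an earlier one. Join each in turn by a shortest path to the tree built so far. This gives a subtree of $G$ with $K$ marked vertices, at most $R$ vertices, and degrees at most $2K$. There are at most $R^{2K}$ shapes of such marked trees.

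Fix a shape and an embedding of it in $[n]$. Remove from $(\uA h)_{x_i}$ the terms indexed by marked vertices or by neighbours of $x_i$ in the tree. They total at most $3Kb\le\eta\lambda/2$. The $K$ remaining sums are independent of each other and of the edges of the tree. By \eqref{eq:bennett}, given that the tree is present, all $x_i$ are hubs with probability at most
\[
\prod_{i=1}^Ke^{-c_0\lambda^2L_{x_i}}\le\frac1K\sum_{i=1}^Ke^{-3\lambda^2L_{x_i}}\,,
\]
where we used the inequality of arithmetic and geometric means. For the $i$-th term, root the tree at $x_i$ and sum over the labels of the other vertices, starting from the leaves. Each edge gives a factor at most $d\le\lambda^2$. By \eqref{eq:three}, the expected number of crowded hubs is at most $R^{2K}\lambda^{2R}e^{-2\lambda^2}\mu$.

An unbalanced hub $x$ is the end of a path of length at most $R$ from a vertex $z$ with $c_0L_x\ge3L_z$. We root this path at $z$ and argue in the same way. The expected number of unbalanced hubs is then at most $\lambda^{2R+1}e^{-2\lambda^2}\mu$.
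\end{proof}

\subsection{The recursion on a random tree}

Let $V\subset[n]$ and $y\in V$. The random tree $\cT_j(y)$ has a root of type $y$. A node of type $w$ at depth less than $j$ has a child of type $z$ with probability $p_{wz}$, independently for all nodes and all $z\in V$. Nodes at depth $j$ have no children. The following coupling is standard.

\begin{lemma}\label{lem:couple}
Let $x\in V$, $j\ge1$, and let $B$ be the ball of radius $j$ around $x$ in the graph induced on $V$. There are a coupling of $G$ with $\cT_j(x)$ and a $\sigma$-algebra $\mathcal F$ determining $B$ and $\cT_j(x)$ with these properties.
\begin{itemize}
\item[(a)] A breadth-first spanning tree of $B$ is a subtree of $\cT_j(x)$, each vertex being its own type. The two trees have the same root and the same first generation.
\item[(b)] Call the other edges of $G$ inside $B$ \emph{surplus edges}. Given $\mathcal F$, their number $\Sigma$ is dominated by a binomial variable with parameters $|B|^2$ and $n^{-\kappa}$.
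\item[(c)] Given the edges at $x$, the probability that $|B|\le Q$ and the graph induced on $B$ differs from $\cT_j(x)$ is at most $2Q^2n^{-\kappa}$.
\end{itemize}
\end{lemma}

\begin{proof}
Run a breadth-first search from $x$. When a vertex $w$ at depth less than $j$ is processed, reveal $A_{wz}$ for the undiscovered $z\in V$; this gives its true children. For each already discovered $z$, make an independent auxiliary trial with success probability $p_{wz}$. On success, attach an extra child of type $z$ with an independent subtree. The resulting tree has the law of $\cT_j(x)$ and satisfies (a). Let $\mathcal F$ record this procedure. Surplus edges lie among the unrevealed pairs, which gives (b). If $|B|\le Q$, the two graphs in (c) can differ only if $\Sigma>0$ or one of the first $Q^2$ auxiliary trials succeeds.
\end{proof}

For a node $v$ of type $w$, define recursively
\[
Y_v=\sum_{v'\text{ child of }v}u_{v'}\,,\qquad u_v=\Phi_w(Y_v)\,,\qquad\Phi_w(t)=\frac1{\max\{\lambda-t,1/h_w\}}\,.
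\]
This is the Schur complement recursion, truncated so that $0<u_v\le h_w$. The function $\Phi_w$ is nondecreasing and $h_w^2$-Lipschitz, and $\Phi_w((Pg)_w)=g_w$.

\begin{lemma}\label{lem:tree}
Let $L_*\ge1$ satisfy $L_z\ge L_*$ for all $z\in V$. Let $u$ be the value at the root of $\cT_j(y)$.
\begin{itemize}
\item[(a)] $\E u\le g_y+C\lambda^{-3}$. If $V=[n]$ and $j\ge r-1$, then also $\E u\ge g_y-C\lambda^{-3}$.
\item[(b)] $\E e^{\theta(u-\E u)}\le e^{C\lambda^{-2}}$ for $|\theta|\le K\lambda L_*$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $m^{(j)}_y=\E u$, and set $m^{(j)}_y=0$ if $y\notin V$ or $j=-1$. The variable $Y$ at the root is a sum of independent terms. Its mean is $t_0=(Pm^{(j-1)})_y\le(Ph)_y$ and its variance is at most $db^2\le C$. We claim that for all $t$,
\[
|\Phi_y(t)-\Phi_y(t_0)-\Phi_y'(t_0)(t-t_0)|\le C\lambda^{-3}(t-t_0)^2\,.
\]
The truncation starts at $\lambda-1/h_y=(Ph)_y+4\eta\lambda$. Below this point the claim follows from $|\Phi_y''|\le2b^3$. Above it, $t-t_0\ge4\eta\lambda$ and the left-hand side is at most $2b^2(t-t_0)$, which proves the claim. Taking expectations gives $|m_y^{(j)}-\Phi_y(t_0)|\le C\lambda^{-3}$, and therefore
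\[
(m^{(j)}-g)_+\le H^2P\,(m^{(j-1)}-g)_++C\lambda^{-3}\,.
\]
If $V=[n]$, the same inequality holds for $(g-m^{(j)})_+$. Iterating with \eqref{eq:contr} proves (a). In the lower bound, the initial term contributes at most $Cb(1-8\eta^2)^r\le\lambda^{-3}$.

(b) Let $(u',Y')$ be an independent copy of $(u,Y)$. Jensen's inequality, symmetry and the Lipschitz bound give
\[
\E e^{\theta(u-\E u)}\le\E\cosh\bigl(\theta(u-u')\bigr)\le\E\cosh\bigl(\theta b^2(Y-Y')\bigr)=\E e^{\theta b^2Y}\,\E e^{-\theta b^2Y}\,.
\]
The term of $Y$ of type $z$ lies in $[0,b]$ and is nonzero with probability $p_{yz}$. By $1+t\le e^t$, the logarithm of the last product is at most
\[
2d_y\bigl(\cosh(\theta b^3)-1\bigr)\le d_y\,\theta^2b^6e^{|\theta|b^3}\le C\lambda^{-2}L_*^2\,e^{-L_*+CL_*/\lambda^2}\le C\lambda^{-2}\,,
\]
where we used $d_y\le\lambda^2e^{1-L_*}$.
\end{proof}

\subsection{Upper bound: proof of Proposition \ref{prop:count} (a)}

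If $\Lambda_x>\lambda$ then $(Ag)_x\ge\lambda$, which has probability at most $e^{-I_x}$ by Chernoff's bound. So $\E N_\Lambda(\lambda)\le\mu$, and Markov's inequality settles the case $N=N_\Lambda$. For the eigenvalues, we show that a shift by $C/\lambda$ makes the same Chernoff bound valid.

Let $K'=\sqrt K/\eta$ and $V_x=\{z:L_z\ge L_x/K\}$. Let $\mathcal E_x(E)$ be the event that $B_R(x)\subset V_x$, that $|B_R(x)|\le Q$, and that some vector $\psi$ supported in $B_R(x)$ satisfies
\[
0\le\psi\le K'\,,\qquad\psi_x=1\,,\qquad A\psi\ge E\psi\,.
\]

\begin{lemma}\label{lem:chernoff}
There is a constant $C_1$ such that $\p(\mathcal E_x(\lambda+C_1/\lambda))\le2e^{-I_x}$ for every relevant $x$.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:couple} with $V=V_x$ and $j=R$, and put $L_*=\max\{1,L_x/K\}$. Call a node of type $w$ \emph{irregular} if the sum of $h_z$ over the types $z$ of its children exceeds $(Ph)_w+\eta\lambda$. At any other node the truncation is inactive, that is, $u_v=1/(\lambda-Y_v)$. A \emph{branch} is a child $y$ of the root together with its descendants. Put $\hat u_y=K'$ if the branch contains an irregular node, and $\hat u_y=u_y$ otherwise. Let $\hat Y$ be the sum of the $\hat u_y$.

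Suppose that $\mathcal E_x(E)$ occurs, with $E\ge\lambda$. Then $B=B_R(x)$. Consider a branch that has no irregular node and meets no surplus edge. We claim that every vertex $v\in B$ in it, with parent $\bar v$, satisfies $\psi_v\le u_v\psi_{\bar v}$. Indeed, the neighbours of $v$ in $B$ are $\bar v$ and its true children. By induction from the leaves, $\lambda\psi_v\le(A\psi)_v\le\psi_{\bar v}+Y_v\psi_v$, which is the claim. On the other branches we use $\psi\le K'$. At most $2\Sigma$ branches meet a surplus edge, so
\[
E\le(A\psi)_x\le\hat Y+2K'\Sigma\,.
\]
Let $\theta\in[\theta_x/2,\theta_x]$. Since $x$ is relevant, $\theta\le C(\log n)/\lambda$. On $\{|B|\le Q\}$ we thus have $\E(e^{2K'\theta\Sigma}\mid\mathcal F)\le\exp(Q^2n^{-\kappa}e^{2K'\theta})\le2$. Consequently
\begin{equation}\label{eq:chern}
\p(\mathcal E_x(E))\le2e^{-\theta E}\,\E e^{\theta\hat Y}\le2\exp\Bigl(-\theta E+\sum_{y\in V}p_{xy}\bigl(\E e^{\theta\hat u_y}-1\bigr)\Bigr)\,,
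\end{equation}
where on the right $\hat u_y$ is computed on $\cT_{R-1}(y)$.

This tree has on average at most $\lambda^{2R}$ nodes. By \eqref{eq:bennett}, it contains an irregular node with probability at most $\lambda^{2R}e^{-c_0\lambda^2L_*}$. Since $\theta\le K\lambda L_*$, this case contributes at most $\lambda^{-2}$ to $\E e^{\theta\hat u_y}$. Lemma \ref{lem:tree} now gives
\[
\E e^{\theta\hat u_y}\le\exp\bigl(\theta g_y+C\theta\lambda^{-3}+C\lambda^{-2}\bigr)+\lambda^{-2}\le\exp\bigl(\theta g_y(1+C_1\lambda^{-2})\bigr)
\]
for some constant $C_1$, because $g_y\ge1/\lambda$ and $\theta g_y\ge c$. Choose $\theta=\theta_x/(1+C_1\lambda^{-2})$ and $E=\lambda(1+C_1\lambda^{-2})$. The exponent in \eqref{eq:chern} is then at most $-I_x$.
\end{proof}

Let $E=\lambda+C_1/\lambda$ and work on $\Omega$. The matrix $A_\cB$ is the direct sum of the matrices $A_\cC$ over the clusters $\cC$. By \eqref{eq:ABU} and interlacing, $N_{\pm A_\cC}(E)\le|\cC\cap\cU|$. Hence the clusters that contain a bad hub contribute to $N_{\pm A_\cB}(E)$ at most $K$ times the number of bad hubs.

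Any other cluster $\cC$ contributes less than $K$, and it contributes nothing unless $\rho=\|A_\cC\|>E$. In that case let $\psi$ be its Perron eigenvector, extended by zero. Normalize it so that its maximum over the hubs is $\psi_x=1$. The eigenvalue equation and \eqref{eq:ABU} give
\[
\rho\|\psi|_{\cC\setminus\cU}\|\le(1-\eta)\lambda\|\psi|_{\cC\setminus\cU}\|+\rho\sqrt K\,,
\]
so that $\psi\le K'$. Since $x$ is neither crowded nor unbalanced, $\cC\subset B_R(x)\subset V_x$. Thus $\mathcal E_x(E)$ occurs, and $x$ is relevant. Lemmas \ref{lem:bad} and \ref{lem:chernoff} yield
\[
\E\bigl[\mathbf1_\Omega\,N_{\pm A_\cB}(E)\bigr]\le3K\mu\,.
\]
Markov's inequality and Lemma \ref{lem:IMS} complete the proof of (a). \qed

\subsection{Lower bound: proof of Proposition \ref{prop:count} (b)}\label{sec:lower}

\begin{lemma}\label{lem:tilt}
There is a constant $C_2$ such that, for every relevant $x$, the event
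\[
F_x=\{\lambda-C_2/\lambda\le(Ag)_x\le\lambda\}
\]
has probability at least $e^{-I_x}/(2\lambda)$.
\end{lemma}

\begin{proof}
Put $w_y=p_{xy}e^{\theta_xg_y}$. Since $\theta_xg_y\le CL_x\le C\lambda^{-2}\log n$, we have $w_y\le n^{-\kappa/2}$. By \eqref{eq:theta}, $\sum_yw_yg_y=\lambda$ and so $\sum_yw_y\le\lambda^2$.

Let $\tilde\p$ be the law with density proportional to $e^{\theta_x(Ag)_x}$. Under it, the $A_{xy}$ are independent Bernoulli variables with means $w_y(1+O(n^{-\kappa/2}))$. By \eqref{eq:small}, $(Ag)_x$ then has mean within $1$ of $\lambda$ and variance in $[c,C]$, and its terms are bounded by $b$. The Berry-Esseen theorem gives $\tilde\p(F_x)\ge(cC_2-C)/\lambda\ge1/\lambda$ for a suitable $C_2$. Therefore
\[
\p(F_x)\ge\lambda^{-1}e^{-\theta_x\lambda}\prod_y(1+w_y-p_{xy})\ge\lambda^{-1}\exp\Bigl(-I_x-\sum_yw_y^2\Bigr)\,.
\]
Finally $\sum_yw_y^2\le\lambda^2n^{-\kappa/2}\le\log2$.
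\end{proof}

Assume $\mu\ge\lambda^{\nu+4}$. Let $X$ be the number of relevant $x$ for which $F_x$ occurs. Lemma \ref{lem:tilt} gives $\E X\ge\mu/(4\lambda)$. On $F_x$ we have $D_x\le\lambda^2$ and $\Lambda_x\ge\lambda-C_2/\lambda$. Moreover $x$ is then a hub, since $h\ge g$ and $(Ph)_x\le(1-4\eta)\lambda$.

For $x\ne y$, the events $F_x$ and $F_y$ are independent given $A_{xy}$. Their covariance is thus at most
\[
p_{xy}(1-p_{xy})\bigl|\p(F_x\mid A_{xy}=1)-\p(F_x\mid A_{xy}=0)\bigr|\le\E[A_{xy}\mathbf1_{F_x}]+p_{xy}\p(F_x)\,.
\]
Summing gives $\Var X\le3\lambda^2\E X$. By Chebyshev's inequality, $X\ge\E X/2$ outside a negligible event. This proves (b) for $N_\Lambda$.

Next, condition on the edges at $x$, and suppose that $F_x$ occurs. Use Lemma \ref{lem:couple} with $V=[n]$ and $j=r$. The values $u_y$ at the at most $\lambda^2$ children of the root are independent. By Lemma \ref{lem:tree} (a), their sum $Y$ has mean at least $\lambda-C/\lambda$. Lemma \ref{lem:tree} (b), with $L_*=L$ and $\theta=-\lambda L$, shows that $Y$ falls more than $t$ below its mean with probability at most $Ce^{-\lambda Lt}$. Take $t=(\nu+1)\log\lambda/(\lambda L)$. For a suitable constant $C_3$ we obtain
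\[
Y\ge E':=\lambda-C_3\delta(\lambda)
\]
with conditional probability $1-O(\lambda^{-\nu-1})$.

Call $x$ \emph{successful} if the graph induced on $B_r(x)$ has an eigenvalue at least $E'$ and an eigenvalue at most $-E'$. By Lemma \ref{lem:couple} (c), \eqref{eq:small} and Lemma \ref{lem:pivot},
\[
\p\bigl(\Omega\cap F_x\cap\{x\text{ is not successful}\}\bigr)\le C\lambda^{-\nu-1}\p(F_x)\,.
\]
By Markov's inequality, outside a negligible event at most $\E X/8$ of the vertices counted by $X$ are unsuccessful. By Lemma \ref{lem:bad}, the same holds for the bad ones. There remain at least $\E X/4$ successful hubs that are not crowded. They lie in at least $\E X/(4K)$ distinct clusters, and the cluster of $x$ contains $B_r(x)$. By interlacing,
\[
N_{\pm A_\cB}(E'-1/\lambda)\ge\frac\mu{16K\lambda}\ge\frac\mu{\lambda^2}+\lambda\,.
\]
Since $k^\pm\le\lambda$, Lemma \ref{lem:IMS} completes the proof of (b). \qed

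\subsection{The edge of the bulk: proof of Corollary \ref{cor:norm}}

Fix $\eps\in(0,1/4)$. Theorem \ref{th:main} with $s=(1+\eps)\gamma_1$ gives the upper bound. If $\gamma_1\ge(1+\eps)^2\tau$, the choice $s=\gamma_1/(1+\eps)$ gives the lower bound. It remains to show that, when $\tau\to\infty$, we have $\lambda_1(\pm\uA)\ge(1-3\eps)\tau$ with probability $1-o(1)$.

In this subsection only, let $\lambda=(1-\eps)\tau$. Put $m=\lceil1/\eps\rceil$ and $\Psi(t)=1/\max\{\lambda-t,\eps\lambda\}$. Define vectors $a^{(0)}=0$ and $a^{(j+1)}=\Psi(Pa^{(j)})$. Suppose that $Pa^{(j)}\le(1-\eps)\lambda$ for all $j\le m$. Then $1/a^{(j+1)}+Pa^{(j)}=\lambda$ for these $j$. By convexity, $\bar a=\frac1m\sum_{j=1}^ma^{(j)}$ would satisfy
\[
1/\bar a+P\bar a\le\lambda+Pa^{(m)}/m\le(1+\eps)\lambda<\tau\,,
\]
contradicting \eqref{eq:tau}. So $(Pa^{(j)})_x>(1-\eps)\lambda$ for some $x$ and some $j\le m$.

Run the recursion $u_v=\Psi(Y_v)$ on the trees with $V=[n]$. Let $e_i$ be the maximum over $y$ of $\E|Y-(Pa^{(i)})_y|$, where $Y$ is taken at the root of $\cT_i(y)$. Then $e_0=0$. Bounding the standard deviation and the bias of $Y$ gives
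\[
e_{i+1}\le\frac{\sqrt d}{\eps\lambda}+\frac d{(\eps\lambda)^2}\,e_i\,.
\]
Since $d\le\tau^2$, we get $e_j=O(1)$. So $Y\ge(1-2\eps)\lambda$ at the root of $\cT_j(x)$ with probability $1-o(1)$. The mean size of this tree is $n^{o(1)}$. By Lemma \ref{lem:couple}, with probability $1-o(1)$ it is the graph induced on $B_j(x)$ and has at most $n^{\kappa/5}$ vertices. In that case $\|P_{B_j(x)}\|=o(1)$. Lemma \ref{lem:pivot} and interlacing conclude the proof. \qed

\section{A nonbacktracking bound for general variance profiles}\label{sec:NB}

The proof of the next theorem follows the moment method and the Ihara-Bass argument of \cite{BBK2}, and its conclusion has the form of the matrix inequality in \cite{ADK1}. The weighted Ihara-Bass formula also appears in \cite{WF}. We cannot quote the bound of \cite{BBK2}, since it depends on the largest row sum of the variance matrix, which may exceed one in Lemma \ref{lem:bulk}. We use the growth rate of the powers of that matrix instead. See \cite{SM} for a bound of this kind under other hypotheses.

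\begin{theorem}\label{th:NB}
For $\kappa\in(0,1)$, $\sigma\in[1/2,1)$ and $C_0,\nu\ge1$, there are $b_0\in(0,1)$ and $n_0$ with the following property. Let $W$ be a real symmetric matrix of size $n\ge n_0$ with zero diagonal and independent centred entries above it. Suppose that $|W_{xy}|\le b\le b_0$, and that $S=(\E W_{xy}^2)$ satisfies
\[
S_{xy}\le n^{-\kappa}\qquad\text{and}\qquad\|S^j\mathbf1\|_\infty\le C_0\sigma^{2j}\quad\text{for all }j\ge0\,.
\]
Then, with probability at least $1-n^{-\nu}$,
\[
\pm W\preceq\diag\Bigl(1+\frac1{1-b}\sum_yW_{xy}^2\Bigr)\,.
\]
\end{theorem}

The nonbacktracking matrix $\mathsf B$ acts on functions of ordered pairs of distinct vertices by $(\mathsf B\zeta)_{xy}=\sum_{z\ne x,y}W_{yz}\zeta_{yz}$.

\begin{lemma}\label{lem:radius}
Under the hypotheses of Theorem \ref{th:NB}, the spectral radius of $\mathsf B$ is less than one with probability at least $1-n^{-\nu}$.
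\end{lemma}

\begin{proof}
Let $\ell$ be the least integer with $\sigma^{2\ell}\le n^{-\nu-4}$, so that $\ell=O(\log n)$. It suffices to show that $\E\|\mathsf B^\ell\|_{\mathrm{HS}}^2\le n^{-\nu}$. Expanding the Hilbert-Schmidt norm gives
\[
\E\|\mathsf B^\ell\|_{\mathrm{HS}}^2\le n\sum_{\omega,\omega'}\bigl|\E\,W(\omega)W(\omega')\bigr|\,.
\]
Here $\omega,\omega'$ are nonbacktracking walks of length $\ell$ with the same start and the same end, and $W(\omega)$ is the product of the entries along $\omega$. A pair contributes only if it traverses each of its edges at least twice. Let $\Gamma$ be the connected graph that it traces, with $k$ edges and $k+1-m$ vertices, so that $0\le m\le k\le\ell$. The pair contributes at most $b^{2\ell-2k}\prod_{\{x,y\}\in\Gamma}S_{xy}$.

We first count the pairs with given $k,m$ up to relabelling of the vertices. Only the start and the end can have degree one, and the sum of $\deg-2$ over $\Gamma$ is $2m-2$. So at most $2m$ vertices have degree three or more. Together with the start and the end they form a set of at most $2m+2$ \emph{junctions}. These cut $\Gamma$ into at most $J=3m+1$ \emph{segments}, which are paths or cycles. A walk that enters a segment crosses all of it. Each segment is crossed at least twice, so there are at most $2J+2\ell-2k$ crossings in total. The class of the pair is determined by the number of segments, their end junctions and lengths, and the list of oriented crossings. The number of classes is therefore at most
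\[
J\bigl((2m+2)^2\ell\bigr)^J(2J)^{2J+2\ell-2k}\le(8\ell)^{6J}(2J)^{2\ell-2k}\,.
\]

We next sum over the labels within a class. Delete $m$ edges to get a spanning tree, and bound their variances by $n^{-\kappa}$. The tree has at most $2m+2$ leaves. It can thus be built from one vertex by attaching at most $2m+2$ paths, each by one end. Summing over these paths in reverse order, we see that the sum of $\prod S_{xy}$ over the labels is at most
\[
n^{1-\kappa m}C_0^{2m+2}\sigma^{2(k-m)}\le n^{1-\kappa m}(2C_0)^{2J}\sigma^{2k}\,.
\]

Since $\sigma\ge1/2$ and $t\le e^t$, we have $\sigma^{2k}(2Jb)^{2\ell-2k}\le\sigma^{2\ell}e^{8Jb\ell}$. Hence
\[
\E\|\mathsf B^\ell\|_{\mathrm{HS}}^2\le n^2\sigma^{2\ell}\sum_{m,k\le\ell}n^{-\kappa m}\Bigl((8\ell)^6(2C_0)^2e^{8b\ell}\Bigr)^{3m+1}\,.
\]
For small $b_0$ and large $n_0$, the quantity in parentheses is at most $n^{\kappa/3}$. The right-hand side is then at most $(\ell+1)^2n^{\kappa/3-\nu-2}\le n^{-\nu}$.
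\end{proof}

\begin{proof}[Proof of Theorem \ref{th:NB}]
We work on the event of Lemma \ref{lem:radius}. For $t\in[-1,1]$, define a symmetric matrix $M(t)$ by
\[
(M(t)v)_y=v_y-\sum_z\frac{tW_{yz}v_z-t^2W_{yz}^2v_y}{1-t^2W_{yz}^2}\,.
\]
Suppose that $M(t)v=0$, and set $\zeta_{xy}=(v_y-tW_{xy}v_x)/(1-t^2W_{xy}^2)$. Then
\[
v_y=t\sum_{z\ne y}W_{yz}\zeta_{yz}\qquad\text{and}\qquad v_y=\zeta_{xy}+tW_{yx}\zeta_{yx}\,.
\]
Subtracting gives $\zeta=t\mathsf B\zeta$, so $\zeta=0$ and $v=0$. Thus $M(t)$ is invertible on $[-1,1]$. As $M(0)$ is the identity, $M(\pm1)$ is positive definite by continuity. This means that
\[
\pm W\preceq\diag\Bigl(1+\sum_y\frac{W_{xy}^2}{1-W_{xy}^2}\Bigr)\mp\Bigl(\frac{W_{xy}^3}{1-W_{xy}^2}\Bigr)_{x,y}\,.
\]
Every symmetric matrix is bounded above by the diagonal matrix of its absolute row sums. Since $(w^2+|w|^3)/(1-w^2)=w^2/(1-|w|)$, the theorem follows.
\end{proof}

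\appendix
\section{Auxiliary lemmas and classical inequalities}\label{sec:aux}

\begin{lemma}\label{lem:g}
For $\lambda>\tau$, equation \eqref{eq:QVE} has a positive solution $g(\lambda)$ that lies below every positive $h$ with $1/h+Ph\le\lambda$. It is nonincreasing in $\lambda$, and
\[
\frac1\lambda\le g(\lambda)\le\frac1{\lambda-\tau}\,,\qquad\sqrt d\le\tau\le2\sqrt d\,,\qquad D_x\le\Lambda_x^2\le D_x+4d\,.
\]
\end{lemma}

\begin{proof}
Such an $h$ exists by \eqref{eq:tau}. By induction, the iterates $g^{(0)}=0$, $g^{(j+1)}=1/(\lambda-Pg^{(j)})$ increase and stay below any such $h$. Their limit is $g(\lambda)$, and $g(\lambda)\ge1/\lambda$. For $\tau<\lambda'<\lambda$ we may take $h=g(\lambda')$. This gives the monotonicity, and also $1/g(\lambda)\ge\lambda-Pg(\lambda')\ge\lambda-\lambda'$. Letting $\lambda'\downarrow\tau$ gives the upper bound on $g$.

The constant vector $d^{-1/2}$ shows that $\tau\le2\sqrt d$. The inequalities $\lambda>(Pg)_x\ge d_x/\lambda$ show that $\tau\ge\sqrt d$.

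From $g\ge1/\lambda$ we get $\Lambda_x\ge\sqrt{D_x}$. For $\lambda>2\sqrt d$ we may take $h=2/\lambda$, so that $1/g\ge\lambda-2d/\lambda$. Then $(Ag)_x\ge\lambda$ forces $D_x\ge\lambda^2-2d$. Hence $\Lambda_x^2\le\max\{4d,D_x+2d\}$.
\end{proof}

\begin{lemma}\label{lem:pivot}
Let the nodes of a finite rooted tree carry numbers $u_v$, and let $Y_v$ be the sum of these numbers over the children of $v$. Suppose that $u_v\le1/(\lambda-Y_v)$ whenever $Y_v<\lambda$. If $E\le\lambda$ and $Y_{\mathrm{root}}\ge E$, then the adjacency matrix $T$ of the tree has an eigenvalue at least $E$ and an eigenvalue at most $-E$.
\end{lemma}

\begin{proof}
The spectrum of a tree is symmetric, so it suffices to rule out that $E-T$ is positive definite. If it were, Gaussian elimination from the leaves would produce positive pivots $\pi_v=E-\sum_{v'\text{ child of }v}1/\pi_{v'}$. By induction, $\pi_v\le E-Y_v\le\lambda-Y_v$ and $u_v\le1/\pi_v$. At the root this gives $\pi_{\mathrm{root}}\le0$, a contradiction.
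\end{proof}

We used three classical inequalities in the following forms. In the first two, $Z$ is a sum of independent centred variables bounded by $b$ in absolute value.
\begin{itemize}
\item \emph{Bennett.} If $\Var Z\le vb^2$, then $\p(Z>t)\le\exp\bigl(-\frac t{2b}\log(1+\frac t{vb})\bigr)$ for $t>0$.
\item \emph{Berry-Esseen.} The distribution function of $Z$ differs from that of the centred Gaussian with the same variance by at most $Cb/\sqrt{\Var Z}$, with $C$ universal.
\item \emph{BK} \cite{BK}. For a graph with independent edges, the probability that increasing events $\mathcal E_1,\dots,\mathcal E_m$ are witnessed by pairwise disjoint sets of present edges is at most $\prod_i\p(\mathcal E_i)$.
\end{itemize}

\end{document}
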